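\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{bm}
\usepackage{amsmath}
\newcommand{\dto}{Dy$_{2}$Ti$_{2}$O$_{7}$}
\newcommand{\word}[1]{\mathsf{#1}}

\begin{document}

\title{Stripe order in the kagom\'{e} ice state of dipolar spin ice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We have studied analytically how the dipolar interaction lifts the degeneracy of kagom\'{e} ice, the state of spin ice in a moderate [111] field. The untruncated interaction reduces exactly to couplings between hexagons that decay as $r^{-9}$. Keeping the five leading couplings, we find all ground states in a region of exchange constants that contains the standard model and two fits to {\dto}. In all three cases they are stripe states in which each kagom\'{e} layer fixes the next. For the standard model and the fit of Tabata \textit{et al.} there are twelve, with wave vector $(1,0,\frac12)$ and a spontaneous transverse magnetization. For sufficiently strong further-neighbor exchange we prove the same orders without truncation.
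\end{abstract}

\maketitle

In a frustrated magnet the leading interactions leave many states degenerate, and much weaker terms decide which order finally appears. Spin ice is a simple example \cite{Harris,Ramirez}. Its Ising spins occupy a pyrochlore lattice, point along local $\langle111\rangle$ axes, and obey a two-in, two-out rule on every tetrahedron.

In {\dto} the main coupling is dipolar \cite{Hertog}. Projective equivalence \cite{Isakov} and the dumbbell model \cite{Castelnovo} explain why it nearly preserves the degeneracy of the nearest-neighbor (NN) model: it is constant on the ice states up to corrections that decay as $r^{-5}$. In zero field these corrections select an ordered state \cite{Melko}, which is sensitive to further-neighbor exchange \cite{McClarty,Henelius}.

A moderate [111] field pins the apical spins, which lie between the kagom\'{e} layers, and produces kagom\'{e} ice \cite{Matsuhira}. In the NN model the layers are then independent honeycomb dimer models \cite{Udagawa,Moessner}. Tabata \textit{et al.}\ \cite{Tabata} showed by neutron scattering and simulation that the dipolar system freezes into these states, with nearly two-dimensional correlations. They inferred that the degeneracy is only weakly lifted, and suggested that this might have an analytic explanation.

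To our knowledge, the state selected by this splitting has not been identified. A single dipolar kagom\'{e} ice layer has $\sqrt3\times\sqrt3$ order \cite{Moller,Chern}. Kao \textit{et al.}\ \cite{Kao} found $\bm q=X$ order in a field tilted away from [111], but their simulations did not order at zero tilt. In stacked triangular antiferromagnets, frustrated interlayer coupling is known to favor domain walls in three-sublattice order \cite{Burnell}. The same mechanism will appear below.

In this work we first reduce the full dipolar interaction exactly to hexagon couplings that decay as $r^{-9}$. We then keep the five leading couplings and determine all ground states. For the couplings of Ref.~\cite{Tabata} they have neither $\sqrt3\times\sqrt3$ nor $\bm q=X$ order. They are three-dimensional stripe states, so the dimensional reduction is lost in equilibrium at zero temperature. We remove the truncation for strong exchange, but not at the fitted couplings.

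We use the Hamiltonian of Ref.~\cite{Tabata},
\begin{align}
\mathcal H={}&-\mu\sum_i\bm S_i\cdot\bm H-\sum_{i<j}J_{ij}\,\bm S_i\cdot\bm S_j\notag\\
&+Dr_{\rm nn}^3\sum_{i<j}\frac{\bm S_i\cdot\bm S_j-3(\bm S_i\cdot\hat{\bm r}_{ij})(\bm S_j\cdot\hat{\bm r}_{ij})}{r_{ij}^3},\notag
\end{align}
with exchange up to third neighbors and the usual Ewald sum without a demagnetizing term. Throughout we restrict $\mathcal H$ to the kagom\'{e} ice states, on which the Zeeman and NN terms are constant. Energies are in units of $D$, and a cell contains four spins.

Let the cubic lattice constant be 4. On sublattice $a$ write $\bm S=\sigma\bm\epsilon_a/\sqrt3$, with $\bm\epsilon_0=(1,1,1)$, $\bm\epsilon_1=(1,-1,-1)$, and $\bm\epsilon_{2,3}$ obtained cyclically. The spins are the bonds of a diamond lattice. Apical bonds have $\sigma=1$. In each honeycomb layer the bonds with $\sigma=1$ form a dimer covering. We label each vertex by the direction $1$, $2$ or $3$ of its dimer. This is also the cubic axis along which its tetrahedron is magnetized.

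Third neighbors are of kind $a$, along a chain, or of kind $b$, across a hexagon. On ice states the sum of $\sigma\sigma'$ over second neighbors and kind-$a$ third neighbors is constant \cite{McClarty}. The exchange therefore reduces to terms $j_a\sigma\sigma'$ and $j_b\sigma\sigma'$ on third neighbors, with
\[
j_a=-(J_{3a}+J_2/3)/D,\qquad j_b=-J_{3b}/D .
\]

The centers $\bm p$ of the kagom\'{e} hexagons form an fcc lattice. A hexagon has spins of sublattice $a$ at $\bm p\pm\bm r_a$, where $\bm r_1=(0,1,-1)$ and $\bm r_{2,3}$ follow cyclically. The usual heights \cite{Blote,Moessner} are defined by
\begin{equation}
\sigma_{\bm p+\bm r_a}+\tfrac13=\tfrac23\,(h_{\bm p}-h_{\bm p+2\bm r_a}).\label{height}
\end{equation}
The dipolar coupling of two spins is
\[
J_{ab}(\bm x)=\Big(\frac{2}{x^2}\Big)^{3/2}\Big[\frac{\bm\epsilon_a\cdot\bm\epsilon_b}{3}-\frac{(\bm\epsilon_a\cdot\bm x)(\bm\epsilon_b\cdot\bm x)}{x^2}\Big],
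\]
with $J_{aa}(0)=0$. Two hexagonal loops of alternating $\sigma$ are coupled by
\begin{equation}
K(\bm R)=\sum_{a,b=1}^3\ \sum_{\eta,\eta'=\pm}\eta\eta'J_{ab}(\bm R+\eta'\bm r_b-\eta\bm r_a).\label{K}
\end{equation}
Our first result is the following. \textit{On the kagom\'{e} ice states the untruncated dipolar energy equals, up to a constant,}
\begin{equation}
\tfrac29\sum_{\bm p,\bm p'}K(\bm p-\bm p')\,h_{\bm p}h_{\bm p'},\qquad K(\bm R)=O(R^{-9}).\label{loop}
\end{equation}
The $r^{-5}$ estimate alone would give only $R^{-7}$.

To prove this, note that the mean pattern $\sigma=(1,-\frac13,-\frac13,-\frac13)$ acts equally on all kagom\'{e} spins, while the deviations $\sigma+\frac13$ sum to zero. The energy is thus a constant plus a quadratic form in the deviations. For periodic heights, Eq.~(\ref{height}) writes the deviations as a sum of loops, which gives the form (\ref{loop}). At large $R$, Taylor expansion of Eq.~(\ref{K}) yields
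\[
K(\bm R)=\tfrac{8\sqrt2}{3}\,G(\nabla)^2R^{-1},\quad
G(\bm k)=\sum_{a=1}^3(\bm\epsilon_a\cdot\bm k)\sinh(\bm r_a\cdot\bm k).
\]
The quadratic term of $G$ cancels identically, and
\begin{align}
G(\bm k)={}&-\tfrac16(k_1+k_2+k_3)\notag\\
&\times(k_1-k_2)(k_2-k_3)(k_3-k_1)+O(k^6).\label{G}
\end{align}
Eight derivatives therefore act on $R^{-1}$. The exponent 9 is exact, because the quartic polynomial is not divisible by $k^2$.

It remains to treat heights with a net slope. The loops of one layer add up to zero, so $K$ sums to zero over each layer. From each threefold orbit of $\bm R$ subtract the innermost orbit in the same layer. The difference has zero sum and zero first moment. It is therefore a combination of second differences, of total weight $O(R^2)$ and range $O(R)$. Summation by parts now turns Eq.~(\ref{loop}) into a pair interaction $\tilde J$ between spins, with
\begin{equation}
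\sum_{\bm x}|\tilde J(\bm x)|\,x^3\le\text{const}\sum_{\bm R}|K(\bm R)|\,(1+R)^5<\infty .\label{moment}
\end{equation}
In this form Eq.~(\ref{loop}) also holds for sloped layers. Slopes are the Fourier modes with $\bm q\parallel[111]$, and their polarizations are limits of the loop modes $(\sin\bm q\cdot\bm r_a)_a$. Both interaction matrices are real and continuous, apart from the macroscopic dipolar term $|\bm M\cdot\bm q|^2/q^2$. The Ewald sum omits that term at $\bm q=0$, and by Eq.~(\ref{G}) it vanishes in the limit. This completes the proof.

The same argument shows that two pair interactions with the lattice symmetry and equal loop couplings agree on kagom\'{e} ice up to a constant. The couplings at $\bm R=0$ and $\bm R=\pm2\bm r_a$ are irrelevant, since the sum of squared height steps is fixed.

\begin{table}
\caption{Loop couplings for $R^2\le56$. Each is the finite sum (\ref{K}), and is invariant under permutations of the coordinates and under inversion. The first five are retained in $\mathcal H_c$, and $K(2,2,0)$ is then fixed by the sum rule. As a check, the listed couplings to an adjacent layer, where $R_1+R_2+R_3=4$, sum to zero within $10^{-5}$ when counted with multiplicity.\label{tabK}}
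\begin{ruledtabular}
\begin{tabular}{lrlr}
$\bm R$&$10^6K$&$\bm R$&$10^6K$\\ \hline
$(4,-2,-2)$&$-28269$&$(6,2,0)$&$139$\\
$(0,4,-4)$&$-8901$&$(4,4,-4)$&$81$\\
$(4,0,0)$&$-42978$&$(4,4,4)$&$-55$\\
$(4,2,-2)$&$-3033$&$(6,-2,-4)$&$151$\\
$(6,0,-2)$&$941$&$(6,2,-4)$&$-93$\\
$(2,2,0)$&$47268$&$(6,4,-2)$&$-49$\\
$(4,2,2)$&$-103$&$(6,4,2)$&$11$\\
$(4,4,0)$&$-54$&&
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tabK} shows that the splitting is governed by a few couplings of a few percent of $D$. This explains the weak lifting seen in Ref.~\cite{Tabata}. It also shows that adjacent layers are coupled as strongly as hexagons within a layer. We keep all couplings with $R^2\le40$ within a layer and between adjacent layers, and call the resulting model $\mathcal H_c$.

Call a honeycomb bond a \emph{wall bond} if it carries no dimer and its two ends have the same label. Let $N$ count the wall bonds, and let $A$ count the apical bonds whose ends have the same label. These are the dimer pairs of kind $a$ within and between layers. Let $P$ and $B$ count the dimer pairs of kind $b$ within and between layers. Let $C$ count the dimer pairs separated by a cubic lattice vector of length 4. Then
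\begin{align}
\mathcal H_c=4[&(\kappa_N+j_a)N+(\kappa_A+j_a)A+(\kappa_P+j_b)P\notag\\
&+(\kappa_B+j_b)B+\kappa_CC].\label{Hc}
\end{align}
Indeed, inserting these five pair couplings into Eq.~(\ref{K}) gives, for the first five vectors of Table~\ref{tabK},
\[
-2\kappa_N,\quad-\kappa_P,\quad6\kappa_C-2\kappa_A,\quad-\kappa_B-\kappa_C,\quad-\kappa_C,
\]
and nothing at larger distances. Matching the table gives $\kappa_N=0.014134$, $\kappa_A=0.018667$, $\kappa_P=0.008901$, $\kappa_B=0.003974$ and $\kappa_C=-0.000941$. We abbreviate
\begin{gather*}
t=\kappa_N+j_a,\quad u=\tfrac23(\kappa_A+j_a),\quad p=\kappa_P+j_b,\\
y=\tfrac16(\kappa_B+j_b),\quad c=-2\kappa_C .
\end{gather*}

Three kinds of order will compete. Draw the layers with bond direction 3 vertical. Their vertices lie in columns $j=(x_1-x_2)/2$. Consider a word in the letters $\word L,\word V,\word R$, in which $\word R$ and $\word L$ occur only as the pair $\word{RL}$. It defines a covering in which column $j$ is matched to the left, vertically, or to the right, according to its letter.

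In the states F, each layer is $(\word{LVR})^\infty$ with an arbitrary shift. These are the stackings of $\sqrt3\times\sqrt3$ layers. In the states W, each layer is $(\word{LVVR})^\infty$, shifted by two columns from the previous layer. In the states S, each layer is $(\word{LVVRLR})^\infty$, shifted by three columns. Translations and threefold rotations give 12 states W and 18 states S. Put
\begin{gather*}
e_F=u-c+8y,\qquad e_W=t-2c+6y,\\
e_S=u+\tfrac13(4t-c)+4y,\qquad e_*=\min(e_F,e_W,e_S).
\end{gather*}

Our second result is the following. \textit{Suppose that every unstarred entry of Table~\ref{tabcage} exceeds $e_*$. Then the minimum of $\mathcal H_c$, on any torus commensurate with these states, is $2e_*$ per cell. If exactly one of $e_F,e_W,e_S$ equals $e_*$, the ground states are precisely the states F, W or S, respectively.}

\begin{table*}
\caption{Cage energies $\varepsilon$ of Eq.~(\ref{eps}). Paths are listed for the faces $\{1,2\}$, $\{1,3\}$, $\{2,3\}$. The star center has label 1. The stars $132$, $112$, $111$ have $n_s=0,1,2$. The four groups of rows after the first have one, two non-opposite, three, and two opposite dimers on the hexagon, with $n_h=2,2,0,4$. Here $\alpha=\max\{4y,\ 8y-(4t+2c)/3\}$.\label{tabcage}}
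\begin{ruledtabular}
\begin{tabular}{lllccc}
$f$&$g$&paths&$s=132$: $d_1,d_1,0$&$s=112$: $m_1,d_1,w_2$&$s=111$: $m_1,m_1,z$\\ \hline
123&123&$0,0,0$&$u-c+2\alpha\ \star$&$u+t-c+7y+\alpha$&$u+2t-c+p+2y$\\ \hline
223&122&$m_2,w_3,0$&$e_W\ \star$&$2t-2c+12y$&$3t-c+p$\\
323&133&$w_2,m_3,0$&$e_W\ \star$&$2t-c+6y$&$3t-c+p$\\
113&121&$m_1,0,w_3$&$u+t-c+6y+\frac32\alpha$&$2u+2t-c+12y+\alpha$&$2u+3t-2c+p+13y$\\
121&113&$0,m_1,w_2$&$u+t-c+6y+\frac32\alpha$&$u+2t-2c+13y+\frac12\alpha$&$2u+3t-2c+p+13y$\\
133&323&$w_1,0,m_3$&$2u+t+y+\alpha$&$u+2t+\frac12\alpha\ \star$&$u+3t+p+2y-\frac12\alpha$\\
122&223&$0,w_1,m_2$&$2u+t+y+\alpha$&$2u+2t+3y+\frac12\alpha$&$u+3t+p+2y-\frac12\alpha$\\ \hline
233&322&$d_2,w_3,m_3$&$u+t-c+5y$&$2t-c+6y$&$3t+p+y$\\
322&233&$w_2,d_3,m_2$&$u+t-c+5y$&$u+2t+\frac12\alpha\ \star$&$3t+p+y$\\
221&112&$m_2,d_1,w_2$&$e_W\ \star$&$2t-3c+12y$&$u+3t-2c+p+12y-\frac12\alpha$\\
313&131&$d_1,m_3,w_3$&$e_W\ \star$&$u+2t-c+12y-\frac12\alpha$&$u+3t-2c+p+12y-\frac12\alpha$\\
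131&313&$w_1,m_1,d_3$&$2u+t+14y-\frac12\alpha$&$u+2t-c+6y$&$2u+3t-c+p+12y-\frac12\alpha$\\
112&221&$m_1,w_1,d_2$&$2u+t+14y-\frac12\alpha$&$3u+2t+12y$&$2u+3t-c+p+12y-\frac12\alpha$\\ \hline
231&312&$d_2,d_1,d_3$&$u-c+12y-\alpha\ \star$&$e_W\ \star$&$u+2t-c+p+12y-\frac12\alpha$\\
312&231&$d_1,d_3,d_2$&$u-c+12y-\alpha\ \star$&$2u+t+10y-\frac12\alpha$&$u+2t-c+p+12y-\frac12\alpha$\\ \hline
111&111&$m_1,m_1,z$&$u+2t-c+p+24y+\alpha$&$2u+3t-2c+p+24y+\frac12\alpha$&$3u+4t-3c+2p+24y$\\
222&222&$m_2,z,m_2$&$u+2t-c+p-y$&$u+3t-c+p+\frac12\alpha$&$4t+2p$\\
333&333&$z,m_3,m_3$&$u+2t-c+p-y$&$3t+p-y$&$4t+2p$
\end{tabular}
\end{ruledtabular}
\end{table*}

The proof writes $\mathcal H_c$ as a sum of local terms that can be minimized simultaneously. This is the method of $m$-potentials \cite{Holsztynski}, aided by terms that cancel between neighboring clusters \cite{Huang}. Our clusters are the ten-vertex cages of the diamond lattice, two per cell.

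In projection, a cage consists of a hexagon with vertices $\pm\bm\delta_i$ in one layer and a \emph{star} with vertices $0,\bm\delta_i$ in an adjacent layer. Here $\bm\delta_i$ is a bond vector of direction $i$. Apical bonds join the two copies of $\bm\delta_i$. Let $s_i$ be the star label at $\bm\delta_i$, and let $f_i$ and $g_i$ be the hexagon labels at $\bm\delta_i$ and $-\bm\delta_i$. We denote the cage by $s|f$.

By permuting directions we may give the star center the label 1 and take $s=132$, $112$ or $111$. The hexagon allows any $f$ without a pair $f_i=j$, $f_j=i$ with $i\ne j$. There are 18 such $f$, and each determines $g$.

Let $n_s$ and $n_h$ count the wall bonds of the star and the hexagon. With $[\cdot]$ denoting an indicator, define
\begin{gather*}
a=\textstyle\sum_i[s_i=f_i],\qquad b=[f_2=1]+[f_3=1],\\
k=\textstyle\sum_i[s_i=g_i],\qquad o=[n_s=2]+[n_h=4].
\end{gather*}
Summed over all cages, $n_s$, $n_h$, $a$, $b$, $k$ and $o$ give $2N$, $4N$, $6A$, $2B$, $2C$ and $4P$. Hence $\mathcal H_c$ is the sum over cages of
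\begin{equation}
\varepsilon=t\,(n_s+\tfrac12n_h)+ua+12yb-ck+po+\Phi,\label{eps}
\end{equation}
where $\Phi$ is any term whose total vanishes.

To construct $\Phi$, consider the three faces of a cage that contain apical bonds. The face $\{i,j\}$ contains a star path and a hexagon path from $\bm\delta_i$ to $\bm\delta_j$. Each path has one bond of direction $i$ and one of direction $j$. We give a path one of the following types:
\begin{center}
\begin{tabular}{ll}
$0$&no dimer and no wall bond,\\
$d_i$&a dimer of direction $i$ only,\\
$w_i$&a wall bond of direction $i$ only,\\
$m_i$&a dimer of direction $i$ and a wall bond,\\
$z$&two wall bonds.
\end{tabular}
\end{center}
Each such face is shared by two cages, in which the star path and the hexagon path exchange roles. We may therefore take $\Phi$ to be the sum over the three faces of any antisymmetric function $\phi(\text{star path},\text{hexagon path})$. For $i\ne j$ we choose
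\begin{gather*}
\phi(d_i,0)=\alpha,\qquad\phi(d_i,m_i)=\phi(w_i,m_i)=\alpha/2,\\
\phi(w_i,0)=\phi(d_i,w_j)=6y,\qquad\phi(d_i,w_i)=2y,\\
\phi(m_i,0)=\phi(z,m_i)=y .
\end{gather*}
All values not fixed by antisymmetry are zero. Table~\ref{tabcage} lists the resulting $\varepsilon$ for every cage.

If $e_F\le e_S$, then $\alpha=4y$. The cages $132|123$ and $132|231$ then have energy $e_F$, while $112|133$ and $112|322$ have energy $e_F+\frac32(e_S-e_F)$. If $e_S<e_F$, the last three of these cages have energy $e_S$, and the first lies above $e_F$. So all starred entries are at least $e_*$, and $\mathcal H_c\ge2e_*$ per cell.

The three orders attain their respective values. Place $\bm\delta_1$, $\bm\delta_2$ and $\bm\delta_3$ in columns $j-1$, $j+1$ and $j$. Then $s$ is read from these letters by $\word{L,V,R}\to2,3,1$, and $f$ by $\word{L,V,R}\to1,3,2$. The inverted cages follow by inversion symmetry. Up to permutations of directions, the only cages that occur are
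\begin{align*}
\text{F}:&\quad132|123,\ \ 132|231;\\
\text{W}:&\quad132|223,\ \ 112|231;\\
\text{S}:&\quad132|231,\ \ 112|133,\ \ 112|322 .
\end{align*}
This proves the value of the minimum. It also shows that a state is a ground state exactly when all its cages are minimal.

We now classify such states on the infinite lattice. If $e_F$ is the strict minimum, no minimal cage has a wall bond. In the absence of wall bonds one label determines all the others in its layer, so each layer is one of the three $\sqrt3\times\sqrt3$ coverings.

If $e_W$ is the strict minimum, the table allows one cage besides those listed for W, namely $132|221$ and its mirror image. Its face $(0,w_2)$ requires a neighbor with a face $(w,0)$. No minimal cage has one, so this cage cannot occur. All hexagons then have one or three dimers. In particular, the two hexagons beside any wall bond have equally many dimers.

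The last property also holds if $e_S$ is the strict minimum. The two faces containing the wall bond of the star have types $(m_i,w_i)$ and $(w_i,m_j)$ in $112|133$. They have types $(w_i,m_i)$ and $(m_j,w_i)$ in $112|322$. Across both faces, each of these cages must therefore adjoin the other kind. The hexagons of these two neighbors are the hexagons beside the wall bond, so they have equally many dimers. That number is one if the star faces a hexagon with two dimers, and conversely.

In both cases every hexagon has three dimers and no wall bond, or else exactly two wall bonds, which are not opposite. The hexagons of the latter kind thus form disjoint paths, which we call walls. Each layer contains a wall, since the three hexagons at a vertex cannot all have three dimers.

The dimers at the ends of a wall bond are parallel, and one lies on each adjoining hexagon. This dimer, the wall bond and the number of dimers determine the hexagon. The two hexagons are therefore images of each other under inversion through the wall bond. It follows that every wall is an infinite straight zigzag. Since walls are disjoint, those of one layer are parallel, say to direction 3.

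The wall bonds and a single label determine the covering, so the layer is invariant under the zigzag translation. If the two vertices per period in some column were matched to opposite sides, the same would hold in every column. All hexagons would then have opposite dimers, which is excluded. The layer is thus described by a word. The strings $\word{LVR}$ and $\word{VVV}$ give the excluded hexagons $123$ and $333$, so the word consists of blocks $\word{LVVR}$ and $\word{LR}$. The hexagons in the columns of these blocks have $3,1,1,3$ and $2,2$ dimers, respectively. A star has a wall bond exactly when the hexagons of its own layer and column lie on a wall.

In case W only the block $\word{LVVR}$ is allowed. The minimal cages require wall columns to face non-wall columns in the next layer. This fixes the direction of that layer and its shift by two.

In case S, columns with one, two and three dimers per hexagon must face columns with two, one and three. Adjacent layers therefore have parallel walls. Two consecutive blocks $\word{LR}$ would face the sequence $1,1,1,1$. Two consecutive blocks $\word{LVVR}$ contain $1,3,3,1$ and would face $2,3,3,2$. Neither sequence exists. Hence the blocks alternate and the shift is three. This completes the proof.

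\begin{table}
\caption{Three parameter sets, in the sign convention used here, with $J_{3a}=J_{3b}=J_3$. Rows from $t$ onward are in units of $10^{-4}D$, and $c=18.8$ in each case.\label{tabnum}}
\begin{ruledtabular}
\begin{tabular}{lccc}
&standard \cite{Hertog}&Ref.~\cite{Tabata}&Ref.~\cite{Yavorskii}\\ \hline
$D$ (K)&1.41&1.41&1.3224\\
$J_2$ (K)&0&0.1&0.14\\
$J_3$ (K)&0&$-0.03$&$-0.025$\\ \hline
$t$&141.3&117.7&$-22.5$\\
$u$&124.4&108.7&15.2\\
$p$&89.0&301.8&278.1\\
$y$&6.62&42.08&38.13\\
$\alpha$&26.5&168.3&322.5\\ \hline
$e_F$&159&427&301\\
$e_W$&\textbf{143}&\textbf{333}&169\\
$e_S$&333&428&\textbf{131}\\
lowest unstarred&280&418&141
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tabnum} shows that the hypothesis holds for all three parameter sets. The standard model and the model of Tabata \textit{et al.}\ select W, which lies 4 and 26~mK per cell below F. The model of Yavors'kii \textit{et al.}\ \cite{Yavorskii} selects S. Wherever the hypothesis holds, W occupies the wedge
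\[
j_a-0.0045<j_b<3j_a+0.0569,
\]
whose lower and upper edges are level crossings with F and S. In W the walls cost energy within their own layer but gain more from the adjacent layers. The $\bm q=X$ state is $(\word{LR})^\infty$ without a shift. It consists of cages $112|221$, and lies 46 and 99~mK per cell above W in the first two models.

The omitted couplings cannot destroy these phases when the exchange is strong. \textit{For all sufficiently large $\lambda$, the ground states of the untruncated Hamiltonian on the kagom\'{e} ice states are exactly the states W at $(j_a,j_b)=\lambda(1,2)$, and exactly the states S at $\lambda(1,6)$. The same holds in open cones around these rays.}

Along these rays the table gives $e_*=3\lambda+O(1)$ and $6\lambda+O(1)$. Every nonminimal cage costs at least $\lambda/3-O(1)$ more. The omitted part of the energy is a pair interaction that obeys Eq.~(\ref{moment}) and is independent of $\lambda$. Average each of its terms over threefold rotations and over the translations in a common period cell of the ground states. The averaged term has the same value in all ground states, because these symmetries permute them transitively.

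By the classification above and compactness, there is a radius $r_0$ with the following property. If all cages within $r_0$ of a point are minimal, the configuration near that point agrees with one ground state, on a region large enough to identify it. Overlapping regions must carry the same state. A term of range $x$ can therefore depart from its ground-state value only if a nonminimal cage lies within a distance $O(x)$. Each such cage affects $O(x^3)$ terms of a given displacement. By Eq.~(\ref{moment}), the omitted couplings gain at most a constant per nonminimal cage, which proves the claim.

This argument does not reach the parameters of Table~\ref{tabnum}. There our proof applies to $\mathcal H_c$ only. The omitted couplings in Table~\ref{tabK} are at most $1.6\times10^{-4}D\simeq0.2$~mK. Restoring them, with the innermost shell of each layer fixed by the sum rule, changes the difference between F and W by less than $3\times10^{-4}D$ per cell. That difference is $3\times10^{-3}D$ for the standard model and $2\times10^{-2}D$ for the model of Ref.~\cite{Tabata}. This supports the truncation but is not a proof.

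Finally we note the observable signatures. With the layer index $\ell=(x_1+x_2+x_3)/4$, a state W depends on $j+2\ell$ modulo 4. Its fundamental wave vector is thus $(1,0,\frac12)$. Its labels occur with frequencies $(\frac14,\frac14,\frac12)$, so its magnetization points along [112]. The transverse part is $\sqrt2\mu/12\simeq1.2\,\mu_{\rm B}$ per ion. A state S has wave vector $(\frac56,\frac16,\frac12)$ and no transverse moment. In both cases the fundamental Bragg peaks lie outside the plane $h+k+l=0$ mapped in Ref.~\cite{Tabata}.

The ordering temperature can be estimated roughly. Independent, uniformly random layers have $N=0.782$ and $P=0.105$ per cell \cite{Kenyon}. For the couplings of Ref.~\cite{Tabata}, their mean energy lies 0.10~K per cell above W. Dividing by their entropy, $0.323\,k_{\rm B}$ per cell \cite{Udagawa,Moessner}, gives a scale of 0.3~K. This is below the observed freezing near 0.5~K, which is consistent with the absence of order in that experiment.

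In summary, the dipolar interaction acts on kagom\'{e} ice through hexagon couplings that decay as $r^{-9}$, which explains why the NN model describes the frozen state so well. The leading couplings nevertheless bind adjacent layers. We have found their ground states exactly. For the standard model and two fits to {\dto}, these are three-dimensional stripe states of period four or six.

\end{document}
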